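\documentclass[a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sli}{\mathfrak{sl}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\pd}{\partial}
\newcommand{\W}{W_{1,1}(5)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title[Generation by extremal elements]
{A Short Proof of Generation by Extremal Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen, Ivanyos, and Roozemond proved that, in characteristic other than $2$
and $3$, a simple Lie algebra with a non-sandwich extremal element $x$ is
generated by extremal elements, unless it is the $5$-dimensional Witt algebra
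of characteristic $5$. We give a short proof, valid in any dimension and over
any such field, which uses only linear algebra and the Jacobi identity. The
main point is that, apart from the exception, $[x,L]$ is spanned by brackets of
$x$ with non-sandwich extremal elements. These elements therefore generate an
ideal.
\end{abstract}

\maketitle

\section{Introduction}

An element $x$ of a Lie algebra $L$ over a field $\F$ of characteristic not $2$
is \emph{extremal} when $[x,[x,L]]\subseteq\F x$, and a \emph{sandwich} when
$[x,[x,L]]=0$. An extremal element that is not a sandwich is called
\emph{pure}. The basic examples are long root elements of Lie algebras of
Chevalley type. Lie algebras generated by extremal elements have been studied
both algebraically \cite{CSUW} and through their geometries \cite{CI}. The
following theorem of Cohen, Ivanyos, and Roozemond \cite[Theorem~1.1]{CIR}
shows that a single pure element almost always brings a simple Lie algebra
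within reach of this theory.

\begin{theorem}\label{th:main}
Let $L$ be a simple Lie algebra over a field $\F$ of characteristic
$p\neq2,3$. If $L$ has a pure extremal element, then $L$ is generated by
extremal elements, or else $p=5$ and $L$ is isomorphic to the Witt algebra
$\W$.
\end{theorem}

The proof in \cite{CIR}, which is the simplest earlier one known to us, has
four stages. First, a pure element $x$ is completed to an $\sli_2$-triple
$x,y,h$. Next, an operator identity found by computer shows that $y$ acts
quadratically modulo this $\sli_2$, which leads to a grading by $\ad_h$. Then
the Witt algebra is recognized by means of its central extension and a second
computer-found calculation. Finally, enough extremal elements are produced by
computing with truncated exponentials in a subalgebra spanned by eight
elements.

The proof below is self-contained and needs none of these computations. It
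differs from the original in three ways. We diagonalize $\ad_h$ before $y$ is
known, so that $y$ is simply a homogeneous component of an element we already
have; this settles the first two stages at once. We recognize the Witt algebra
by bounding the dimensions of the eigenspaces. Most importantly, we let $h$
vary. The construction replaces \emph{any} $w$ with $[x,[x,w]]=-2x$ by an
extremal $y$ having the same bracket with $x$. Such elements $w$ span $L$, and
this makes the fourth stage unnecessary.

Several ingredients are not new. The use of an $\sli_2$-triple and its five
eigenspaces is classical; see Benkart \cite{Benkart} and, for extremal
elements, Cohen and Ivanyos \cite[Proposition~22]{CI}. The conclusions of
Section~\ref{sec:JM} are essentially those of \cite[Section~2]{CIR}. Identity
\eqref{eq:square} and its application to the centralizer of $x$ are taken from
Wales' argument in \cite[Proposition~2.1]{CIR}, which also yields the equality
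$[x,y]=[x,w]$. The case distinction of Lemma~\ref{lem:dich} and the
$\sli_2$-triple of Example~\ref{ex:Witt} come from \cite{CIR} as well, where
knowledge of the exception is attributed to Premet.

Section~\ref{sec:JM} constructs $y$ and gives a criterion for it to be
extremal. Section~\ref{sec:five} shows that the Witt algebra is the only simple
Lie algebra in which the criterion can fail. Section~\ref{sec:general} deduces
the theorem.

\begin{notation}
From now on $L$ is a Lie algebra, of arbitrary dimension, over a field $\F$ of
characteristic $p\neq2,3$; we allow $p=0$. Thus $24\neq0$ in $\F$, and
$-2,-1,0,1,2$ are five different elements of $\F$. For a pure extremal element
$x$, the equation $[x,[x,a]]=f_x(a)x$ defines a nonzero linear form $f_x$
on~$L$.

Given $h\in L$ and $i\in\Z$, we write $L_i=\Ker(\ad_h-i)$. (The opposite sign
is used in \cite{CIR}.) This space depends only on the image of $i$ in $\F$,
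and $[L_i,L_j]\subseteq L_{i+j}$ because $\ad_h$ is a derivation.
\end{notation}

\section{A Jacobson--Morozov type decomposition}\label{sec:JM}

Simplicity of $L$ plays no role in this section.

\begin{proposition}\label{prop:dec}
Let $x\in L$ be a pure extremal element, let $w\in L$ satisfy $f_x(w)=-2$, and
put $h=[x,w]$. Then the following hold.
\begin{enumerate}[\rm(i)]
\item $L=L_{-2}\oplus L_{-1}\oplus L_0\oplus L_1\oplus L_2$ and $L_2=\F x$.
\item $\ad_x$ is injective on $L_{-1}$ and on $L_{-2}$.
\item $L_{-2}=\F y$ for an element $y$ with $[x,y]=h$.
\item $[x,L_1]=0$ and $L_1=[x,L_{-1}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $X,W,H$ for $\ad_x,\ad_w,\ad_h$, so that $H=XW-WX$. We have $Xh=-2x$,
that is, $Hx=2x$. Hence $HX-XH=2X$, or $XH=(H-2)X$. It follows that
\begin{equation}\label{eq:square}
2(H-1)X=XH+HX=X^2W-WX^2.
\end{equation}
Since $X^2L=\F x$ and $Wx=-h$, this gives
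\begin{equation}\label{eq:image}
(H-1)XL\subseteq\F x+\F h.
\end{equation}
Put $C=\Ker X$ and $N=\{a\in L\mid Xa\in\F x\}$. Then $C$ is $H$-invariant,
and $N=C\oplus\F h$ because $Xh=-2x$. We claim that
\begin{equation}\label{eq:chain}
(H+2)(H+1)L\subseteq N
\qquad\text{and}\qquad
H(H-1)N\subseteq\F x.
\end{equation}
Indeed, $X(H+2)(H+1)=H(H-1)X$, and by \eqref{eq:image} this operator maps $L$
into $H(\F x+\F h)=\F x$. This is the first inclusion. If $c\in C$, then
$Hc=XWc$, so \eqref{eq:image} gives $(H-1)Hc\in(\F x+\F h)\cap C=\F x$. As
$Hh=0$, the second inclusion follows.

(i) By \eqref{eq:chain}, the operator $P=(H-1)H(H+1)(H+2)$ maps $L$ into
$\F x$. So $(H-2)P=0$, and $H$ is annihilated by a product of five distinct
linear factors. This gives the decomposition. On $L_2$ the operator $P$ is
multiplication by $24$, whence $L_2=\F x$.

(ii) The operator $H(H-1)$ is multiplication by $2$ on $L_{-1}$ and by $6$ on
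$L_{-2}$, and it maps $C$ into $L_2$. So $C$ meets both spaces trivially.

(iii) Let $y$ be the component of $w$ in $L_{-2}$. Since
$XL_i\subseteq L_{i+2}$, comparing components in $L_0$ in the equation $Xw=h$
gives $Xy=h$. For any $a\in L_{-2}$ we have
$Xa=-(H-1)Xa\in(\F x+\F h)\cap L_0=\F h$, by \eqref{eq:image}. Now (ii) shows
that $L_{-2}=\F y$.

(iv) On $L_1$ the operator $(H+2)(H+1)$ is multiplication by $6$, so
$L_1\subseteq N$ and $XL_1\subseteq L_2\cap L_3=0$. Consequently each
$a\in L_1$ satisfies $a=[[x,y],a]=[x,[y,a]]$, where $[y,a]\in L_{-1}$.
\end{proof}

Whether $y$ is extremal is decided by its action on $L_{-1}$.

\begin{lemma}\label{lem:dich}
In the situation of Proposition~\ref{prop:dec}, if $[y,L_{-1}]=0$, then $y$ is
a pure extremal element. Otherwise, $p=5$ and $[y,L_{-1}]=\F x$.
\end{lemma}

\begin{proof}
Suppose that $[y,L_{-1}]=0$. Then $\ad_y$ annihilates $L_{-1}+L_{-2}$, so
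$\ad_y^2$ annihilates $L_1+L_0+L_{-1}+L_{-2}$. On the remaining summand
$L_2=\F x$ we have $[y,[y,x]]=[h,y]=-2y\neq0$. Thus $y$ is extremal and pure.

If $[y,L_{-1}]\neq0$, then $L_{-3}\neq0$, so $-3$ equals one of $0,\pm1,\pm2$
in $\F$. This forces $p=5$, and then $L_{-3}=L_2=\F x$.
\end{proof}

\section{The exception in characteristic 5}\label{sec:five}

We begin with the algebra in which the second case of Lemma~\ref{lem:dich}
arises.

\begin{example}\label{ex:Witt}
Let $p=5$. The Witt algebra $\W$ is the simple Lie algebra of derivations of
$\F[z]/(z^5)$. It has basis $z^i\pd$ $(0\le i\le4)$, where $\pd=d/dz$, and
$[z^i\pd,z^j\pd]=(j-i)z^{i+j-1}\pd$. The basis
\[
y=\pd,\qquad u=3z^3\pd,\qquad h=2z\pd,\qquad v=2z^4\pd,\qquad x=-z^2\pd
\]
consists of eigenvectors of $\ad_h$, with eigenvalues $-2,-1,0,1,2$ in this
order. The six brackets not involving $h$ are
\begin{equation}\label{eq:table}
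\begin{aligned}
{}[x,y]&=h, &\qquad [x,u]&=v, &\qquad [x,v]&=0,\\
[y,u]&=x, & [y,v]&=u, & [u,v]&=0.
\end{aligned}
\end{equation}
In particular, $x$ is a pure extremal element.

This algebra really is an exception. If $\pd$ has coefficient $\lambda\neq0$
in $a\in\W$, then $[a,[a,z^4\pd]]$ has lowest term $12\lambda^2z^2\pd$, and so
is not a multiple of $a$. All extremal elements therefore lie in the proper
subalgebra spanned by the $z^i\pd$ with $i\ge1$.
\end{example}

\begin{proposition}\label{prop:Witt}
In the situation of Proposition~\ref{prop:dec}, suppose that $L$ is simple and
$[y,L_{-1}]\neq0$. Then $p=5$ and $L\cong\W$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dich}, $p=5$ and there is $u\in L_{-1}$ with $[y,u]=x$. Put
$v=[x,u]$. The labels (i)--(iv) below refer to Proposition~\ref{prop:dec}.

Suppose that $a\in L_{-1}$ commutes with $y$. As $[u,a]\in L_{-2}=\F y$, we
find
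\[
0=[y,[u,a]]=[[y,u],a]=[x,a],
\]
so $a=0$ by (ii). Thus $\ad_y$ embeds $L_{-1}$ in $\F x$, and $L_{-1}=\F u$.
By (ii) and (iv), $v\neq0$ and $L_1=\F v$.

Let $Z$ be the subalgebra of all elements commuting with both $h$ and $x$.
Since $[x,L_0]\subseteq\F x$ and $[x,h]=-2x$, we have $L_0=\F h\oplus Z$. Take
$c\in Z$. Then $[c,y]\in L_{-2}$ and $[x,[c,y]]=[c,h]=0$, so $[c,y]=0$ by
(ii). Next, $[c,u]\in L_{-1}$ and $[y,[c,u]]=[c,x]=0$, so $[c,u]=0$ by the
previous paragraph. Hence also $[c,v]=0$. Thus the subalgebra $Z$ commutes with
$y,u,h,v,x$, which span a complement to it in $L$. It is therefore a proper
ideal, and $Z=0$.

So $y,u,h,v,x$ is a basis of $L$ on which $\ad_h$ acts as in
Example~\ref{ex:Witt}. The first four relations in \eqref{eq:table} hold by
construction and by (iv). The fifth is
\[
[y,v]=[[y,x],u]+[x,[y,u]]=-[h,u]=u.
\]
Finally, $[u,v]\in L_0$ and $[x,[u,v]]=[v,v]+[u,[x,v]]=0$, so $[u,v]\in Z=0$.
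Hence $L$ and $\W$ have the same multiplication table.
\end{proof}

\section{The general case}\label{sec:general}

It remains to apply the preceding results to all pairs $x,w$ at once.

\begin{proposition}\label{prop:ideal}
Suppose that $p\neq5$, or that $L$ is simple and not isomorphic to $\W$. Then
the subalgebra $I$ generated by the pure extremal elements of $L$ is an ideal.
\end{proposition}

\begin{proof}
Let $x$ be a pure extremal element, and let $w$ satisfy $f_x(w)=-2$.
Proposition~\ref{prop:dec} provides $y$ with $[x,w]=[x,y]$. By
Lemma~\ref{lem:dich} and Proposition~\ref{prop:Witt}, $y$ is a pure extremal
element, so $[x,w]\in I$. The elements $w$ with $f_x(w)=-2$ form an affine
hyperplane not containing $0$, and hence span $L$. Therefore
$[x,L]\subseteq I$.

Thus, for each $a\in L$, the derivation $\ad_a$ maps the generators of $I$
into $I$. It follows that $\ad_a$ maps all of $I$ into $I$.
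\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume that $L$ is not the Witt algebra $\W$ in characteristic $5$. By
Proposition~\ref{prop:ideal}, the subalgebra generated by the pure extremal
elements is an ideal. It is nonzero by hypothesis, so it equals $L$.
\end{proof}

\end{document}
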